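\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{cor}{Corollary}
\theoremstyle{remark}
\newtheorem*{notat}{Notations and Conventions}

\def\Z{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\Sym{\mathcal{S}}
\def\Alt{\mathcal{A}}
\def\G{\mathcal{G}}
\def\V{\mathcal{V}}
\def\PGL{\operatorname{PGL}}
\def\GL{\operatorname{GL}}
\def\Res{\operatorname{Res}}
\def\Pf{\operatorname{Pf}}
\def\tr{\operatorname{tr}}
\def\chr{\operatorname{char}}
\def\wed#1{\bigwedge^2{#1}}
\def\gen#1{\langle{#1}\rangle}
\def\iso{\stackrel{\cong}{\longrightarrow}}

\begin{document}

\title[Signed root lattices and exterior squares]{On the invariant fields of
signed root lattices and of exterior squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A_{n-1}$ be the root lattice of the symmetric group $\Sym_n$ and let $k$ be
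a field. For odd $n$ and $\chr k\neq 2$, we show that the multiplicative
invariant field $k(L)^{\G}$ is rational for every lattice $L$ between $A_{n-1}$
and its dual and every group $\G$ between the alternating group and
$\Sym_n\times\{\pm1\}$. In particular, the signed root lattice and the signed
weight lattice have rational invariant fields. For $n=2m$ with $m\ge3$ odd, we
show that $k(\wed{A_{n-1}})^{\Sym_n}$ is stably isomorphic to the center of the
generic division algebra of degree $m$. Thus the reduction of Lemire and Lorenz
to the exterior square remains valid in these degrees, although the lattice
equivalence behind it is false there.
\end{abstract}

\maketitle

\section*{Introduction}

This note takes up two rationality problems from the article \cite{LL} of Lemire
and Lorenz. Both come from the question whether the center
$$
C_n=k(M_n(k)\oplus M_n(k))^{\PGL_n}
$$
of the generic division algebra of degree $n$ is (stably) rational over $k$.
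Rationality is classical for $n=2$. It is due to Formanek \cite{Fo},
\cite{Fo2} for $n=3,4$ and, very recently, to Belmans \cite{B} for $n=5$. Stable
rationality holds for all divisors of $420$, by the work of Bessenrodt and Le
Bruyn \cite{BL} together with the reduction to prime powers of Katsylo and
Schofield \cite{Ka}, \cite{Sc}, \cite{Sa}. We fall short of deciding this question
for any new value of $n$. Our results concern two families of lattices that it has
brought up.

The first family consists of the twists of the root lattice $A_{n-1}$ and of the
weight lattice $A_{n-1}^*$ by the sign lattice $\Z^-$. On the untwisted lattices,
$\Sym_n$ acts as a reflection group, and the invariant fields are rational
\cite{Fa}. The twist destroys the reflections. Formanek's proof for $C_4$ turns on
the lattice $A_3^*\otimes\Z^-$. The case of $A_3\otimes\Z^-$, left open in
\cite{HK} and pointed out in \cite{LL}, was settled by Hoshi and Rikuna
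\cite{HR}. We prove in Section \ref{signed} that, for all odd $n$ and
$\chr k\ne2$, both
$$
k(A_{n-1}\otimes\Z^-)^{\Sym_n}\qquad\text{and}\qquad
k(A_{n-1}^*\otimes\Z^-)^{\Sym_n}
$$
are rational. The theorem covers all intermediate lattices and all groups
between $\Alt_n$ and $\Sym_n\times\{\pm1\}$.

Two ingredients of the proof are borrowed. One is Mestre's pencil of polynomials
whose discriminant is constant up to squares \cite{Me}. Plans \cite{Pl} used this
pencil to pass from $\Alt_n$ to $\Alt_{n-1}$ in Noether's problem. The other is
the system of coordinates by which Scavia, Tschinkel and Zhang \cite{STZ} have
just solved Noether's problem for the alternating groups. Our observation is that
the pencil eliminates the relation $x_1\cdots x_n=1$ in a way that respects the
inversion $x_i\mapsto x_i^{-1}$. After this, the inversion can be linearized.

The second family consists of the exterior squares $\wed{A_{n-1}}$. Lemire and
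Lorenz show that this lattice is equivalent to Formanek's lattice
$A_{n-1}^{\otimes2}$ for odd $n$, and they ask whether its invariant field is
(stably) rational. They also show that the two lattices are inequivalent for all
even $n\ge6$. In Section \ref{exterior} we prove that, when $n\equiv2\bmod4$, the
\emph{invariant fields} are stably isomorphic nonetheless. Writing $\approx$ for
stable isomorphism over $k$, the situation is now as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|}
\hline
$n$ & $k(\wed{A_{n-1}})^{\Sym_n}$ & source\\ \hline\hline
odd, $2$ or $4$ & $\approx C_n$ & \cite{LL}\\ \hline
$2m$, $m\ge3$ odd & $\approx C_m\approx C_n$ & Section \ref{exterior}\\ \hline
\end{tabular}
\end{center}
In particular, this field is stably rational for $n=6,10,14,30,42,70$ and $210$.
Our methods do not reach the signed lattices for even $n\ge6$, nor the exterior
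squares for $n=8,12,16,\ldots$

Sections \ref{prelim} and \ref{pencil} supply the tools. Each of the two
remaining sections opens with a precise statement of its result.

\begin{notat}
The letter $k$ stands for a field, $\Sym_n$ for the symmetric group and $\Alt_n$
for the alternating group. If $L$ is a lattice, then $k(L)$ is the field of
fractions of the group algebra $k[L]$. \emph{Rational} means purely
transcendental. Two extensions of $k$ are \emph{stably isomorphic} if they have
$k$-isomorphic rational extensions of finite transcendence degree.
\end{notat}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lattices and Invariant Fields}\label{prelim}

\subsection{The lattices}\label{lattices}
Let $U_n=\Z u_1\oplus\dots\oplus\Z u_n$ be the standard permutation lattice and
let $\varepsilon:U_n\to\Z$ be the augmentation, whose kernel is $A_{n-1}$. For a
positive divisor $d$ of $n$, put
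$$
U_{n,d}=\varepsilon^{-1}(d\Z)\qquad\text{and}\qquad
L_{n,d}=U_{n,d}/\Z(u_1+\dots+u_n)\ .
$$
Then $L_{n,1}\cong A_{n-1}^*$ and $L_{n,n}\cong A_{n-1}$. Since
$L_{n,1}/L_{n,n}$ is cyclic of order $n$, the $L_{n,d}$ are exactly the lattices
in between. We identify $k(U_n)$ with $k(x_1,\dots,x_n)$. The subfield
$k(A_{n-1})$ then consists of the functions that are homogeneous of degree $0$.

Let $\iota$ be multiplication by $-1$; so $\iota(x_i)=x_i^{-1}$. The group
$\Sym_n\times\gen{\iota}$ acts on all these lattices. Their $\Alt_n$-invariant
fields therefore carry an action of the four-group
$$
\V=(\Sym_n\times\gen{\iota})/\Alt_n=\gen{\tau,\iota}\ ,
$$
where $\tau$ is the class of the transposition $(1,2)$. With this notation,
\begin{equation}\label{E:signed}
k(L_{n,d}\otimes\Z^-)^{\Sym_n}
=\bigl(k(L_{n,d})^{\Alt_n}\bigr)^{\gen{\tau\iota}}\ .
\end{equation}

\subsection{Invariants of the alternating group}\label{alt}
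We use the following result in the precise form provided by
\cite[Propositions 3 and 4 and the proof of Theorem 1]{STZ}.

\begin{thm}[Scavia, Tschinkel, Zhang]
Assume that $\chr k\neq2$ and $r\ge1$. Let
$D=\operatorname{diag}(y_1,\dots,y_{2r})$, and let $M$ and $S$ be the matrices
with zero diagonal and off-diagonal entries
$$
M_{ij}=\frac{y_j}{y_i-y_j}\ ,\qquad S_{ij}=\frac{y_i+y_j}{y_i-y_j}\ .
$$
Put $b_j=\tr(DM^{2j})$ and $\pi=\Pf(S)$, and write
$\det(z-M)=z^{2r}+c_1z^{2r-2}+\dots+c_r$. Then the $b_j$ and $c_j$ are symmetric,
odd permutations send $\pi$ to $-\pi$, and
$$
k(y_1,\dots,y_{2r})^{\Alt_{2r}}=k(\pi,c_2,\dots,c_r,b_0,\dots,b_{r-1})\ .
$$
\end{thm}

\begin{cor}
If $\chr k\ne2$, then $k(U_{2r})^{\Alt_{2r}}=k(\pi,b,t_1,\dots,t_{2r-2})$, where
$\V$ fixes the $t_i$ and
$$
\tau(\pi)=-\pi,\qquad \tau(b)=b,\qquad \iota(\pi)=\pi,\qquad \iota(b)=-b\ .
$$
In particular, the fixed field of each subgroup of $\V$ is rational over $k$.
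\end{cor}

\begin{proof}
The generators $y_i=(x_i-1)/(x_i+1)$ of $k(U_{2r})$ are permuted by $\Sym_{2r}$
and satisfy $\iota(y_i)=-y_i$. As functions of the $y_i$, the elements $\pi$ and
$c_j$ are homogeneous of degree $0$, and the $b_j$ are homogeneous of degree $1$.
So we may take $b=b_0$ and, for the $t_i$, the elements $c_2,\dots,c_r$ and
$b_1/b_0,\dots,b_{r-1}/b_0$. The fixed fields of $\gen\tau$, $\gen\iota$,
$\gen{\tau\iota}$ and $\V$ are obtained on replacing the pair $(\pi,b)$ by
$(\pi^2,b)$, $(\pi,b^2)$, $(\pi^2,\pi b)$ and $(\pi^2,b^2)$, respectively.
\end{proof}

\subsection{Twisting}\label{twist}
Let $G$ be a smooth linear algebraic group over $k$ and let $V$ be a generically
free representation of $G$. The generic fibre of the quotient map is a $G$-torsor
over $K=k(V)^G$. Twisting a quasi-projective $G$-variety $X$ by this torsor yields
a $K$-variety $\widetilde X$, and
$$
k(V\times X)^G=K(\widetilde X)\ ;
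$$
see \cite{DR}. All our varieties are geometrically integral. We also need the
\emph{no-name lemma} \cite[Section 4]{CGR}: if $G$ acts generically freely on $X$,
then $k(W\times X)^G$ is rational over $k(X)^G$ for every representation $W$ of
$G$.

\begin{lem}
Let $X$ and $Y$ be quasi-projective $G$-varieties. Suppose that, for every field
$K'\supseteq K$, both $\widetilde X$ and $\widetilde Y$ are rational over $K'$ as
soon as one of them has a $K'$-point. Then
$k(V\times X)^G\approx k(V\times Y)^G$.
\end{lem}

\begin{proof}
Taking $K'=K(\widetilde X)$ and then $K'=K(\widetilde Y)$, we see that
$K(\widetilde X\times\widetilde Y)$ is rational over each of these two fields.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Review of Mestre's Pencil}\label{pencil}

In this section, $n\ge3$ is odd and $\chr k\neq2$. The construction is that of
\cite{Me}. We include proofs, because we need its symmetries and we allow
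positive characteristic.

\subsection{Mestre lines}\label{lines}
Let $P\cong\PP^n$ be the projective space of polynomials in $z$ of degree at most
$n$. Points and lines of $P$ are taken over an algebraically closed field
$\Omega\supseteq k$. Call a line in $P$ a \emph{Mestre line} if it is spanned by
coprime polynomials $f$ and $g$, one of which has degree $n$, such that
$$
f'g-fg'=R^2\qquad\text{for some } 0\ne R\in\Omega[z]\ .
$$
This condition does not depend on the choice of the basis $f,g$. Since the terms
of degree $2n-1$ cancel, $\deg R\le n-1$.

Affine substitutions in $z$ permute the Mestre lines. So does the reversal
$f(z)\mapsto z^nf(1/z)$: it preserves the absence of common zeros on $\PP^1$, and
it replaces $R^2$ by $-\bigl(z^{n-1}R(1/z)\bigr)^2$.

For distinct $x_1,\dots,x_n$, let $\Gamma$ be the alternating matrix with
off-diagonal entries $1/(x_i-x_j)$. Let $\lambda_i$ be $(-1)^i$ times the Pfaffian
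of the matrix that remains when row and column $i$ are deleted. As $n$ is odd,
$\Gamma\lambda=0$. Each $\lambda_i$ is a nonzero rational function of the $x_j$.
This follows by induction, because a Pfaffian of this shape has a simple pole
along $x_a=x_b$ whose residue is, up to sign, the Pfaffian in the other variables.

Let $P^\circ\subset P$ be the set of polynomials $f=\prod_i(z-x_i)$ with distinct
roots for which all $\lambda_i$ are nonzero. It is a dense open subset, defined
over $k$ and stable under affine substitutions. For $f\in P^\circ$, the matrix
$\Gamma$ has rank $n-1$, and so its kernel is spanned by $\lambda$.

\begin{lem}
Each $f\in P^\circ$ lies on exactly one Mestre line $\ell(f)$. This line is spanned
by $f$ and $g$, and $f'g-fg'=R^2$, where
\begin{equation}\label{E:gR}
g=\sum_i\lambda_i^2\,\frac{f}{z-x_i}\qquad\text{and}\qquad
R=\sum_i\lambda_i\,\frac{f}{z-x_i}\ .
\end{equation}
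\end{lem}

\begin{proof}
Any line through $f$ is spanned by $f$ and some $g$ of degree less than $n$. For
such a $g$ and any $R$ of degree less than $n$, write
$$
\frac gf=\sum_i\frac{\gamma_i}{z-x_i}\qquad\text{and}\qquad
\frac Rf=\sum_i\frac{\mu_i}{z-x_i}\ .
$$
Then $g$ is prime to $f$ if and only if all $\gamma_i$ are nonzero. After division
by $f^2$, the equation $f'g-fg'=R^2$ reads
$$
\sum_i\frac{\gamma_i}{(z-x_i)^2}
=\sum_i\frac{\mu_i^2}{(z-x_i)^2}+2\sum_i\frac{\mu_i\,(\Gamma\mu)_i}{z-x_i}\ .
$$
So we have a Mestre line precisely when $\gamma_i=\mu_i^2\neq0$ for all $i$ and
$\Gamma\mu=0$. This means that $\mu$ is a nonzero multiple of $\lambda$.
\end{proof}

\subsection{The variety of Mestre lines}\label{variety}
Since $\lambda_i^2$ is a principal minor of $\Gamma$, the coefficients of $g$ in
\eqref{E:gR} are symmetric in the $x_i$. Hence $\ell$ is a $k$-morphism from
$P^\circ$ to the Grassmannian of lines in $P$. Let $Z$ be the closure of its image.
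By Lemma \ref{lines}, the fibre through $f$ is $\ell(f)\cap P^\circ$; so
$\dim Z=n-1$. We use $\ell$ to regard
$$
K=k(Z)\quad\text{as a subfield of}\quad k(P)=k(U_n)^{\Sym_n}\ .
$$
Now $\iota$ acts on $P$ as the reversal, and $\ell$ commutes with the reversal by
the uniqueness in Lemma \ref{lines}. Therefore, $K$ is $\iota$-stable.

Consider the following hyperplanes in $P$:
$$
H_0:\ f(0)=0\ ,\qquad H_1:\ f(1)=0\ ,\qquad H_*:\ x_1\cdots x_n=1\ .
$$
The last condition says that $f(0)$ is the negative of the coefficient of $z^n$.

\begin{lem}
For each $H\in\{H_0,H_1,H_*\}$, the map $\ell$ restricts to a birational map from
$H$ to $Z$, whose inverse sends a line to its intersection with $H$. Consequently,
the valuation of $k(P)$ defined by $H$ is trivial on $K$, and $K$ maps
isomorphically onto its residue field $k(H)$.
\end{lem}

\begin{proof}
We claim that the open subset
$$
H'=\{f\in H\cap P^\circ\mid \ell(f)\not\subset H\}
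$$
of $H$ is nonempty. A suitable translate of any $f\in P^\circ$ lies in $H_0$, and
another one lies in $H_1$. Neither hyperplane contains a Mestre line, as such a
line is spanned by coprime polynomials. For $H_*$, take any $f\in P^\circ$, with
$g$ as in \eqref{E:gR}. Translate so that $f(0)g(0)\neq0$, and then rescale $z$ so
that the product of the roots of $f$ is $1$. Now $f\in H_*$. On the other hand,
$g\notin H_*$, because $\deg g<n$ and $g(0)\ne0$. This proves the claim.

On $H'$, the map $\ell$ followed by intersection with $H$ is the identity. Since
$H$ and $Z$ are both integral of dimension $n-1$, the lemma follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Signed Lattices}\label{signed}

\subsection{Statement of results}\label{statement}
We keep the hypotheses and the notation of Section \ref{pencil}.

\begin{thm}
Let $n\ge3$ be odd, let $d$ be a divisor of $n$, and assume that $\chr k\ne2$. Then
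there is a $\V$-equivariant $k$-isomorphism
$$
k(L_{n,d})^{\Alt_n}\iso k(U_{n-1})^{\Alt_{n-1}}\ .
$$
Consequently, $k(L_{n,d})^{\G}$ is rational over $k$ for every group $\G$ with
$\Alt_n\le\G\le\Sym_n\times\{\pm1\}$.
\end{thm}

The second assertion follows from the first and Corollary \ref{alt}. By
\eqref{E:signed}, it contains the following.

\begin{cor}
For odd $n$ and $\chr k\neq2$, the fields $k(A_{n-1}\otimes\Z^-)^{\Sym_n}$ and
$k(A_{n-1}^*\otimes\Z^-)^{\Sym_n}$ are rational over $k$.
\end{cor}

In (\ref{fieldB}) we construct a quadratic extension $B$ of $K$ inside
$k(U_n)^{\Alt_n}$. Its grading is described in (\ref{grading}). In (\ref{proofA})
we identify both fields of the theorem with $B$.

\subsection{The field $B$}\label{fieldB}
From now on, $f=\prod_i(z-x_i)$ is the generic polynomial and $g$ is given by
\eqref{E:gR}. The proof of Lemma \ref{variety} shows that $g(0)\neq0$. Put
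\begin{equation}\label{E:f0}
g_0=\frac{g}{g(0)}\ ,\qquad
f_0=f-f(0)\,g_0=z^n+s_1z^{n-1}+\dots+s_{n-1}z\ .
\end{equation}
The polynomials $f_0$ and $g_0$ are the members of the pencil $\ell(f)$ whose
coefficients at $(z^n,z^0)$ are $(1,0)$ and $(0,1)$. Since $\ell(f)$ is defined
over $K$, both belong to $K[z]$. Moreover, $f_0$ is the point $\ell(f)\cap H_0$. So
Lemma \ref{variety} gives
$$
K=k(s_1,\dots,s_{n-1})\ ,
$$
and the $s_j$ are algebraically independent. Put $e=x_1\cdots x_n=-f(0)$. Then
$f=f_0-eg_0$, whence
\begin{equation}\label{E:Ke}
k(U_n)^{\Sym_n}=K(e)\ ,\qquad\text{with $e$ transcendental over $K$.}
\end{equation}

Let $R_0$ be the monic scalar multiple of the polynomial $R$ in \eqref{E:gR}. Then
$f_0'g_0-f_0g_0'=\gamma R_0^2$ for some $\gamma\in K^\times$. As $\chr k\ne2$, the
coefficients of $R_0$ can be computed recursively from those of $R_0^2$; so
$R_0\in K[z]$. No $R_0(x_i)$ vanishes, because $\lambda_i\neq0$. Define
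$$
\theta=\frac{\prod_{i<j}(x_i-x_j)}{\prod_iR_0(x_i)}
\qquad\text{and}\qquad B=K(\theta)\ .
$$

\begin{prop}
The field $B$ is a $\V$-stable quadratic extension of $K$, and
$k(U_n)^{\Alt_n}=B(e)$.
\end{prop}

\begin{proof}
We have $f'g_0-fg_0'=\gamma R_0^2$. Evaluate this at each $x_i$ and take the
product over $i$ to obtain
$$
\pm\prod_{i<j}(x_i-x_j)^2\cdot\Res(f,g_0)=\gamma^n\prod_iR_0(x_i)^2\ .
$$
The monic polynomials $f$ and $f_0$ have the same degree and agree at the roots of
$g_0$. Hence $\Res(f,g_0)=\Res(f_0,g_0)\in K^\times$, and so $\theta^2\in K$.

Permutations act on $\theta$ through the sign character. Thus $[B:K]=2$, and
\eqref{E:Ke} yields $k(U_n)^{\Alt_n}=B(e)$. In particular, $B$ is the algebraic
closure of $K$ in $k(U_n)^{\Alt_n}$. Since $K$ is $\V$-stable, so is $B$.
\end{proof}

\subsection{The grading}\label{grading}
The polynomials in \eqref{E:gR} and \eqref{E:f0} are homogeneous as functions of
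$z,x_1,\dots,x_n$. Therefore, $s_j$ is homogeneous of degree $j$ in the $x_i$, and
$\theta$ is homogeneous of some degree $h$. Write $s=s_1$ and put
$$
B_0=k(s_2/s^2,\dots,s_{n-1}/s^{n-1},\theta/s^h)\subseteq k(A_{n-1})\ ,
\qquad B_d=B_0(s^d)\ .
$$
Thus $B_1=B$.

\begin{lem}
Let $d$ be a divisor of $n$. Then:
\begin{enumerate}
\item[\textnormal{(i)}] $B_d$ is $\V$-stable and is $\V$-equivariantly isomorphic
to $B$ over $k$.
\item[\textnormal{(ii)}] $k(U_{n,d})^{\Alt_n}=B_d(e)$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $s/x_1\in k(A_{n-1})^\times$, the element $s$ is transcendental over
$k(A_{n-1})$. Hence
\begin{equation}\label{E:meet}
F(s)\cap k(A_{n-1})=F\qquad\text{for every subfield $F\subseteq k(A_{n-1})$.}
\end{equation}

(i) By \eqref{E:meet}, $B_0=B\cap k(A_{n-1})$; so $B_0$ is $\V$-stable. The element
$c=s\,\iota(s)$ of $B$ is homogeneous of degree $0$. It therefore lies in $B_0$,
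and it is fixed by $\V$. As $d$ is odd, we may put
$$
s'=s^d/c^{(d-1)/2}\ .
$$
Then $B_d=B_0(s')$, and
$$
\tau(s)=s,\quad \iota(s)=c/s\ ;\qquad\qquad \tau(s')=s',\quad \iota(s')=c/s'\ .
$$
So $s\mapsto s'$ defines the desired isomorphism over $B_0$.

(ii) By Proposition \ref{fieldB}, $k(U_n)^{\Alt_n}=B_0(e/s^n)(s)$. Intersecting
with $k(A_{n-1})$ and using \eqref{E:meet}, we find that
$k(A_{n-1})^{\Alt_n}=B_0(e/s^n)$. Now $k(U_{n,d})=k(A_{n-1})(s^d)$ and $s$ is
symmetric. Hence $k(U_{n,d})^{\Alt_n}=B_0(e/s^n,s^d)$, which equals $B_d(e)$
because $d$ divides $n$.
\end{proof}

\subsection{Proof of Theorem \ref{statement}}\label{proofA}
By Lemma \ref{grading}(i), it suffices to produce $\V$-equivariant isomorphisms
$$
B\iso k(U_{n-1})^{\Alt_{n-1}}\qquad\text{and}\qquad
B_d\iso k(L_{n,d})^{\Alt_n}\ .
$$
Both will be residue maps.

First consider the $(x_n-1)$-adic valuation of $k(U_n)$. It is invariant under
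$\Sym_{n-1}\times\gen\iota$, its residue field is $k(U_{n-1})$, and it restricts to
the valuation of $k(P)$ defined by $H_1$. By Lemma \ref{variety}, it is trivial on
$K$ and hence on $B$. So we obtain an embedding
$B\hookrightarrow k(U_{n-1})^{\Alt_{n-1}}$ that commutes with $\tau$ and $\iota$.
By the same lemma, the image of $K$ is $k(H_1)=k(U_{n-1})^{\Sym_{n-1}}$. Since
$[B:K]=2$, the embedding is onto.

Next, consider the $(e-1)$-adic valuation $v$ of $k(U_n)$. It is invariant under
$\Sym_n\times\gen\iota$, because $\iota(e)=e^{-1}$. On $k(P)$ it is the valuation
defined by $H_*$, and so it too is trivial on $B$. We compute the residue field of
$v$ on $k(U_{n,d})^{\Alt_n}$ in two ways.

On the one hand, $k(U_{n,d})^{\Alt_n}=B_d(e)$ by Lemma \ref{grading}(ii). As $v$ is
trivial on $B_d$ and positive on $e-1$, the residue field is $B_d$.

On the other hand, $k[U_{n,d}]/(e-1)=k[L_{n,d}]$ is a subring of
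$k[U_n]/(e-1)=k[L_{n,1}]$. So the valuation ring of $v$ on $k(U_{n,d})$ is the
localization $\mathcal O$ of $k[U_{n,d}]$ at $(e-1)$, with residue field
$k(L_{n,d})$. The group $\Alt_n$ acts faithfully on this field. Every invariant of
$k(L_{n,d})$ is therefore a trace, and hence lifts to an invariant of
$\mathcal O$. Thus the residue field of $\mathcal O^{\Alt_n}$ is
$k(L_{n,d})^{\Alt_n}$.

The resulting isomorphism $B_d\cong k(L_{n,d})^{\Alt_n}$ is $\V$-equivariant, since
$v$ is invariant. The theorem is proved. \hfill$\square$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Exterior Square in Even Degree}\label{exterior}

\subsection{Statement of results}\label{statementB}
In this section, the field $k$ is arbitrary.

\begin{thm}
Let $n=2m$ with $m\ge3$ odd. Then $k(\wed{A_{n-1}})^{\Sym_n}$ is stably isomorphic
to $C_m$ over $k$.
\end{thm}

For coprime $a$ and $b$, the field $C_{ab}$ is stably isomorphic to the field of
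fractions of $C_a\otimes_kC_b$; see \cite{Ka}, \cite{Sc}, \cite{Sa}. Moreover,
$C_2$, $C_3$, $C_5$ and $C_7$ are stably rational \cite{Fo}, \cite{BL}. Hence we
obtain:

\begin{cor}
If $n\ge6$ and $n\equiv2\bmod4$, then $k(\wed{A_{n-1}})^{\Sym_n}\approx C_n$. This
field is stably rational for $n=6,10,14,30,42,70$ and $210$.
\end{cor}

Because the lattices $\wed{A_{n-1}}$ and $A_{n-1}^{\otimes2}$ are inequivalent for
these $n$ \cite[4.5]{LL}, no stable isomorphism of the corresponding
$\Sym_n$-fields exists \cite[1.4]{LL}. We shall instead realize
$k(\wed{A_{n-1}})^{\Sym_n}$ as a generic way of reducing the index of a division
algebra from $n$ to $m$.

\subsection{Two varieties}\label{two}
Let $T\subset\PGL_n$ be the diagonal torus and $N=T\rtimes\Sym_n$ its normalizer.
The representation $V=M_n(k)\oplus M_n(k)$ is generically free for $\PGL_n$, and
hence for $N$. Let $v_1,\dots,v_n$ be the standard basis of $k^n$, and embed
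$\PGL_m$ in $\PGL_n$ by $g\mapsto\operatorname{diag}(g,g)$. We consider the
$N$-varieties
$$
X=\prod_{\{i,j\}}\PP(kv_i\oplus kv_j)\qquad\text{and}\qquad Y=\PGL_n/\PGL_m\ ,
$$
where the product runs over the $2$-subsets of $\{1,\dots,n\}$.

\begin{lem}
\begin{enumerate}
\item[\textnormal{(i)}] $k(V\times X)^N\approx k(\wed{A_{n-1}})^{\Sym_n}$.
\item[\textnormal{(ii)}] $k(V\times Y)^N\approx C_m$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $q_{ij}=q_{ji}^{-1}$ be the ratio of the $i$-th and the $j$-th coordinate on
the factor $\PP(kv_i\oplus kv_j)$. Sending $u_i\wedge u_j$ to $q_{ij}$ identifies
$k(\wed{U_n})$ with $k(X)$ as $\Sym_n$-fields. The torus $T$ has character lattice
$A_{n-1}$, and it acts on the monomials in the $q_{ij}$ through the map
$u_i\wedge u_j\mapsto u_i-u_j$. By \cite[Lemma 3.3(iii)]{LL}, this map fits into an
exact sequence
$$
0\to\wed{A_{n-1}}\to\wed{U_n}\to A_{n-1}\to0\ .
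$$
So the open torus of $X$ is a $T$-torsor over the torus with character lattice
$\wed{A_{n-1}}$. As $\Sym_n$ acts faithfully on this lattice, $N$ acts generically
freely on $X$, and $k(X)^N=k(\wed{A_{n-1}})^{\Sym_n}$. Now apply the no-name lemma.

(ii) Let $\mathfrak t$ be the space of diagonal matrices. By the no-name lemma,
$k(\mathfrak t\times V\times Y)^N$ is rational over $k(V\times Y)^N$. Conjugation
gives a birational map $\PGL_n\times^N\mathfrak t\to M_n(k)$. Therefore,
$$
k(\mathfrak t\times V\times Y)^N\cong k(M_n(k)\times V\times Y)^{\PGL_n}
\cong k(M_n(k)\oplus V)^{\PGL_m}\ .
$$
As a representation of $\PGL_m$, the space $M_n(k)\oplus V$ is a sum of twelve
copies of $M_m(k)$. The no-name lemma shows once more that the last field is
rational over $C_m$.
\end{proof}

\subsection{Proof of Theorem \ref{statementB}}\label{proofB}
We use the notation of (\ref{twist}) with $G=N$; so now $K=k(V)^N$. Through the
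inclusion $N\subset\PGL_n$, the generic $N$-torsor defines a central simple
$K$-algebra $\mathsf A$ of degree $n$. In view of Lemmas \ref{twist} and
\ref{two}, the theorem is a consequence of the following proposition.

\begin{prop}
For a field $K'\supseteq K$, the following are equivalent:
\begin{enumerate}
\item[\textnormal{(a)}] the index of $\mathsf A\otimes_KK'$ divides $m$;
\item[\textnormal{(b)}] $\widetilde X$ has a $K'$-point;
\item[\textnormal{(c)}] $\widetilde Y$ has a $K'$-point.
\end{enumerate}
If these conditions hold, then $\widetilde X$ and $\widetilde Y$ are rational over
$K'$.
\end{prop}

\begin{proof}
Let $N'\subset N$ be the stabilizer of the subset $\{1,2\}$ and put
$E=k(V)^{N'}$. This is a separable extension of $K$ of degree
$\binom n2=m(n-1)$. Over $E$, the generic $N$-torsor reduces to $N'$. The twist of
the $N'$-variety $\PP(kv_1\oplus kv_2)$ is a conic $C$ over $E$, and $\widetilde X$
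is the Weil restriction $R_{E/K}(C)$.

The conic $C$ is a twisted linear subvariety of the Severi--Brauer variety of
$\mathsf A\otimes_KE$. Hence the two have the same Brauer class
\cite[Section 5.3]{GS}. In particular, $\mathsf A\otimes_KE$ has index at most $2$.
Write $E\otimes_KK'=\prod_iE_i$, a product of fields. Then (b) holds if and only if
every $E_i$ splits $\mathsf A$. In that case, $\widetilde X$ becomes
$\prod_iR_{E_i/K'}(\PP^1)$ over $K'$, which is rational.

Assume (a). Then the index of $\mathsf A\otimes_KE_i$ divides both $2$ and the odd
number $m$; so (b) holds. Conversely, assume (b). Then the index of
$\mathsf A\otimes_KK'$ divides each degree $[E_i:K']$, and hence their sum
$m(n-1)$. It also divides $n=2m$. Since $n-1$ is odd, (a) follows.

Finally, $\widetilde Y$ has a $K'$-point if and only if the $\PGL_n$-torsor of
$\mathsf A\otimes_KK'$ reduces to $\PGL_m$. This says that
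$\mathsf A\otimes_KK'\cong M_2(\mathsf D)$ for a central simple algebra $\mathsf D$
of degree $m$, which is condition (a). In this case, $\widetilde Y$ becomes
$\GL_2(\mathsf D)/\GL_1(\mathsf D)$ over $K'$, with $\GL_1(\mathsf D)$ embedded
diagonally. A general coset has exactly one representative whose upper left entry
is $1$. So this variety is birational to the affine space $\mathsf D^3$, and the
proof is complete.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{CGR}

\bibitem[B]{B} P.~Belmans, \emph{The generic division algebra of degree $5$ has
rational center}, arXiv:2612.01836.

\bibitem[BL]{BL} C.~Bessenrodt and L.~Le Bruyn, \emph{Stable rationality of certain
$PGL_n$-quotients}, Invent. Math. \textbf{104} (1991), 179--199.

\bibitem[CGR]{CGR} V.~Chernousov, P.~Gille and Z.~Reichstein, \emph{Resolving
$G$-torsors by abelian base extensions}, J. Algebra \textbf{296} (2006), 561--581.

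\bibitem[DR]{DR} A.~Duncan and Z.~Reichstein, \emph{Versality of algebraic group
actions and rational points on twisted varieties}, J. Algebraic Geom. \textbf{24}
(2015), 499--530.

\bibitem[Fa]{Fa} D.~R.~Farkas, \emph{Reflection groups and multiplicative
invariants}, Rocky Mountain J. Math. \textbf{16} (1986), 215--222.

\bibitem[Fo1]{Fo} E.~Formanek, \emph{The center of the ring of $3\times3$ generic
matrices}, Linear and Multilinear Algebra \textbf{7} (1979), 203--212.

\bibitem[Fo2]{Fo2} E.~Formanek, \emph{The center of the ring of $4\times4$ generic
matrices}, J. Algebra \textbf{62} (1980), 304--319.

\bibitem[GS]{GS} P.~Gille and T.~Szamuely, \emph{Central Simple Algebras and Galois
Cohomology}, Cambridge University Press, 2006.

\bibitem[HK]{HK} M.~Hajja and M.-C.~Kang, \emph{Three-dimensional purely monomial
group actions}, J. Algebra \textbf{170} (1994), 805--860.

\bibitem[HR]{HR} A.~Hoshi and Y.~Rikuna, \emph{Rationality problem of
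three-dimensional purely monomial group actions: the last case}, Math. Comp.
\textbf{77} (2008), 1823--1829.

\bibitem[Ka]{Ka} P.~I.~Katsylo, \emph{Stable rationality of fields of invariants of
linear representations of the groups $PSL_6$ and $PSL_{12}$}, Math. Notes
\textbf{48} (1990), 751--753.

\bibitem[LL]{LL} N.~Lemire and M.~Lorenz, \emph{On certain lattices associated with
generic division algebras}, J. Group Theory \textbf{3} (2000), 385--405.

\bibitem[Me]{Me} J.-F.~Mestre, \emph{Extensions r\'eguli\`eres de $\mathbf Q(T)$ de
groupe de Galois $\tilde A_n$}, J. Algebra \textbf{131} (1990), 483--495.

\bibitem[Pl]{Pl} B.~Plans, \emph{On Noether's problem for central extensions of
symmetric and alternating groups}, J. Algebra \textbf{321} (2009), 3704--3713.

\bibitem[Sa]{Sa} D.~J.~Saltman, \emph{A note on generic division algebras},
Contemp. Math. \textbf{130} (1992), 385--394.

\bibitem[STZ]{STZ} F.~Scavia, Yu.~Tschinkel and Z.~Zhang, \emph{Noether's problem
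for alternating groups}, arXiv:2612.15264.

\bibitem[Sc]{Sc} A.~Schofield, \emph{Matrix invariants of composite size},
J. Algebra \textbf{147} (1992), 345--349.

\end{thebibliography}

\end{document}
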